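\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bs}{\boldsymbol{\sigma}_3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\zO}{\Omega}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

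\title{The nonselfadjoint matrix Schr\"odinger equation on the line: Direct and
inverse problems without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the scattering theory of the matrix Schr\"odinger equation on the line
for all complex potentials with a finite first moment. At zero energy the
reflection and transmission coefficients either belong locally to the Wiener
algebra or all become infinite, according to whether an explicit bilinear form is
nondegenerate. This settles a question of Demontis and van der Mee. We then give
necessary and sufficient conditions on the scattering data, with no hypothesis on
eigenvalues, spectral singularities, or zero-energy behavior. As applications we
identify the range of the Miura transformation, determine when their nonlocal
equation is solvable, and show that matrix triplets yield all reflectionless
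potentials.
\end{abstract}

\section{Introduction}\label{sec:1}

Since the work of Faddeev \cite{Fa}, Marchenko \cite{Ma}, and Deift and Trubowitz
\cite{DT}, the standard setting for inverse scattering for
\begin{equation}\label{1.1}
-v''+\bQ(x)v=k^2v,\qquad x\in\R,
\end{equation}
has been the Faddeev class $L^1_1=L^1(\R;(1+|x|)dx)$. Demontis and van der Mee
\cite{DM} showed that \eqref{1.1}, with an $n\times n$ potential, also governs the
focusing matrix nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{1.2}
i\bs\CQ_t+\CQ_{xx}-2\CQ^3=0,\qquad\CQ^\dagger=-\CQ=\bs\CQ\bs,
\end{equation}
where $\bs=I_{m_1}\oplus(-I_{m_2})$ and $n=m_1+m_2$. The link is the Miura
transformation
\begin{equation}\label{1.3}
\bQ=\CQ^2+\CQ_x.
\end{equation}
The resulting potential is \emph{$\bs$-hermitian}, i.e.,
$\bQ^\dagger=\bs\bQ\bs$. It satisfies their nonlocal equation
\cite[Eq.~(2.3)]{DM}, which in conservation form reads
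\begin{equation}\label{1.4}
i\bs\bQ_t+\bQ_{xx}-2(\CQ\bQ)_x=0,\qquad
\CQ=-\frac12\int_x^\infty dy\,(\bQ-\bs\bQ\bs).
\end{equation}
They obtained multisoliton solutions of \eqref{1.4} by the matrix triplet method.

The scattering theory in \cite{DM} excludes spectral singularities and is written
for simple poles. At $k=0$ it covers the generic case and, given a second moment,
the so-called superexceptional case. It is left open in \cite[Sec.~3.2]{DM} whether
the scattering coefficients belong to the Wiener algebra in the remaining
exceptional cases and for general $\bQ\in L^1_1$. The derivation of the Marchenko
equations in \cite{DM} depends on this property.

For selfadjoint potentials in $L^1_1$ these matters are understood. Continuity at
$k=0$ is due to Guseinov \cite{Gu} and Klaus \cite{Kl} for $n=1$ and to Aktosun et
al.\ \cite{AKV} for matrices. The Wiener algebra property was proved by Egorova et
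al.\ \cite{EKMT} for $n=1$, and by Naumkin and Weder \cite{NW} for half-line
matrix problems, to which they reduce the line. The scattering data were
characterized by Marchenko \cite{Ma} and, for matrices, by Bondarenko \cite{Bo};
see \cite{AM,AW} for the half-line. Without selfadjointness, the closest results
known to us concern exponentially decaying scalar potentials \cite{Ly,Bl} and
triangular $2\times2$ potentials \cite{ZR}. For first order systems, Zhou
\cite{Zh} handled arbitrary spectral singularities by cutting off the potential;
see \cite{LLF} for the matrix NLS equation.

In this article $\bQ$ is an arbitrary complex matrix potential in $L^1_1$. We
prove two main results.
\begin{itemize}
\item Theorem \ref{th:2.2} gives a necessary and sufficient condition for the
Wiener algebra property, using only the first moment. The condition can fail for
smooth, compactly supported, $\bs$-hermitian potentials.
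\item Theorem \ref{th:3.2} characterizes the scattering data of the whole class
$L^1_1$. It allows arbitrary spectral singularities, infinitely many eigenvalues
of any multiplicities, and every exceptional case.
\end{itemize}
In the second result we borrow the idea of cutting the line from \cite{Zh} and the
zero-energy condition from \cite{Ma}. The norming constants are replaced by
a triangular factorization of the transition matrix.

The article is organized as follows. Sections~\ref{sec:2} and \ref{sec:3} treat
the direct and the inverse problem. In Sec.~\ref{sec:4} we describe the range of
\eqref{1.3} and show that the traditional scattering data may fail to determine
the potential. In Sec.~\ref{sec:5} we find all reflectionless potentials and all
$\bs$-hermitian solutions of \eqref{1.4}. The half-line Marchenko theory and the
construction of a counterexample occupy Appendices~\ref{sec:A} and \ref{sec:B}.

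We keep the left and right conventions of \cite{DM}, but write $A,B$ for their
$A_r,B_r$. The identity matrix is denoted by $I$ and the matrix norm by
$|\cdot|$. A matrix function belongs to a function space if all of its entries do.

\section{Direct Scattering Problem}\label{sec:2}

In this section we recall the Jost solutions and then determine the behavior of
the scattering coefficients at $k=0$.

\subsection{Jost solutions and Wiener algebras}

Let $\CW_0$ consist of the functions $\int_{\R}dy\,e^{iky}h(y)$ with
$h\in L^1(\R)$, and let $\CW_0^+$ consist of those with $h$ supported on $\R^+$.
Adding the constants gives $\CW$ and $\CW^+$. A function is \emph{locally in}
$\CW$ at $k_0\in\R\cup\{\infty\}$ if it agrees near $k_0$ with an element of
$\CW$. This holds for smooth functions at finite points and for $1/k$ at infinity.
We use two theorems of Wiener \cite{GRS}. If a matrix function is locally in $\CW$
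and nonsingular at $k_0$, so is its inverse. A function which is locally in $\CW$
at every point of $\R\cup\{\infty\}$ belongs to $\CW$.

The Jost solutions $F_l=e^{ikx}m_l$ and $F_r=e^{-ikx}m_r$ of \eqref{1.1} are
normalized by $m_l\to I$ as $x\to+\infty$ and $m_r\to I$ as $x\to-\infty$. Passing
to $\bQ(-x)$ interchanges the subscripts $l$ and $r$. The following facts are
obtained by iteration and use no symmetry of $\bQ$ (see \cite[Sec.~3.1]{Ma} and
\cite[Sec.~3]{DM}). Put $\gamma(x)=\int_x^\infty dy\,|\bQ(y)|$. Then for
$a\le x\le y$
\begin{equation}\label{2.1}
F_l(x,k)=e^{ikx}I+\int_x^\infty dy\,e^{iky}K(x,y),\qquad
|K(x,y)|\le C_a\,\gamma\big(\tfrac{x+y}2\big).
\end{equation}
The function $H(\xi,\eta)=K(\xi-\eta,\xi+\eta)$ is continuous. On each set
$\eta\ge0$, $\xi-\eta\ge a$ it is the only bounded solution of
\begin{equation}\label{2.2}
H(\xi,\eta)=\frac12\int_\xi^\infty d\alpha\,\bQ(\alpha)
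+\int_\xi^\infty d\alpha\int_0^\eta d\beta\,\bQ(\alpha-\beta)H(\alpha,\beta).
\end{equation}
For each $x$, both $m_l-I$ and
$m_l'=-\int_x^\infty dy\,e^{2ik(y-x)}\bQ(y)m_l(y,k)$ belong to $\CW_0^+$.

The dual Jost solutions $G_l,G_r$ are the transposes of the Jost solutions for
$\bQ^T$. The Wronskian $[G,F]=GF'-G'F$ of a dual solution and a solution is
independent of $x$. For real $k$, letting $x\to+\infty$ gives
\begin{equation}\label{2.3}
[G_l(k),F_l(k)]=0,\qquad[G_l(-k),F_l(k)]=2ikI,
\end{equation}
where the argument $x$ is suppressed. The first identity persists in $\C^+$. For
$0\ne k\in\R$ the matrices
$$\bF_l=\mat{F_l(-k)&F_l(k)\\F_l'(-k)&F_l'(k)},\qquad
\bF_r=\mat{F_r(k)&F_r(-k)\\F_r'(k)&F_r'(-k)}$$
have determinant $(2ik)^n$, and
\begin{equation}\label{2.4}
2ik\bF_l^{-1}=\mat{G_l'(k)&-G_l(k)\\-G_l'(-k)&G_l(-k)},\quad
2ik\bF_r^{-1}=\mat{G_r'(-k)&-G_r(-k)\\-G_r'(k)&G_r(k)}.
\end{equation}
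The \emph{transition matrix} is defined by
\begin{equation}\label{2.5}
\bF_r=\bF_l\bA,\qquad\bA(k)=\mat{A(k)&B(-k)\\B(k)&A(-k)}.
\end{equation}
Thus $-2ikA=[G_l(k),F_r(k)]$ and $2ikB=[G_l(-k),F_r(k)]$. Evaluating these
Wronskians at $x=0$ we find
\begin{equation}\label{2.6}
A-I\in\CW_0^++k^{-1}\CW_0^+,\qquad kB\in\CW_0,\qquad
\lim_{k\to0}k[A(k)+B(k)]=0.
\end{equation}

The zeros of $\det A$ in $\C^+$ correspond to the eigenvalues, and its nonzero
real zeros are the \emph{spectral singularities}. Away from the latter, the
transmission and reflection coefficients are defined by
\begin{equation}\label{2.7}
F_r(k)T_r=F_l(-k)+F_l(k)R_r,\qquad F_l(k)T_l=F_r(-k)+F_r(k)R_l.
\end{equation}
Explicitly, $T_r=A^{-1}$, $R_r=BA^{-1}$, $R_l=-A^{-1}B(-k)$, and
$T_l=A(-k)+BR_l$.

\subsection{The exceptional case}

Fix $b$ so large that $m_l(b,\cdot)$ and its dual are at distance less than one
from $I$ in $\CW^+$, so that they are invertible in $\CW^+$. Fix $a<b$ with the
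same property for $m_r(a,\cdot)$. By \eqref{2.3} the Weyl matrices satisfy
\begin{align*}
M_l(k)&:=F_l'(b,k)F_l(b,k)^{-1}=G_l(b,k)^{-1}G_l'(b,k),\\
M_r(k)&:=F_r'(a,k)F_r(a,k)^{-1}=G_r(a,k)^{-1}G_r'(a,k).
\end{align*}
For real scalar potentials the next result amounts to a lemma of Guseinov
\cite{Gu}, as generalized in \cite{EKMT}. We prove it by recovering the Weyl matrix
from its jump.

\begin{proposition}\label{th:2.1}
There are $\mu_l,\mu_r\in\CW^+$ such that $M_l(k)=M_l(0)+ik\mu_l(k)$ and
$M_r(k)=M_r(0)-ik\mu_r(k)$. Moreover,
$$\mu_l(0)=G_l(b,0)^{-1}F_l(b,0)^{-1},\qquad
\mu_r(0)=G_r(a,0)^{-1}F_r(a,0)^{-1}.$$
\end{proposition}

\begin{proof}
The second identity in \eqref{2.3} states that
$$M_l(k)-M_l(-k)=2ik\,h(k),\qquad h(k)=G_l(b,-k)^{-1}F_l(b,k)^{-1}.$$
Hence $h$ is even. Since $h-I\in\CW_0$, we can write $h=I+h_+(k)+h_+(-k)$ with
$h_+\in\CW_0^+$. Put $\mu_l=I+2h_+$. The function
$$M_l(k)-ik\mu_l(k)=m_l'(b,k)m_l(b,k)^{-1}-2ik\,h_+(k)$$
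is analytic in $\C^+$, continuous up to $\R$, even on $\R$, and $o(|k|)$ at
infinity. Its even extension is entire, and therefore constant. Also
$\mu_l(0)=h(0)$. The assertions on $M_r$ follow by reflection.
\end{proof}

Let $\CN$ be the space of bounded column solutions of $u''=\bQ u$ on $\R$, and
$\CN'$ the space of bounded row solutions of $v''=v\bQ$. For such a solution the
second derivative lies in $L^1_1$. Hence the first derivative vanishes at
$\pm\infty$ and the solution has limits there. We define
\begin{equation}\label{2.8}
\langle v,u\rangle=v(+\infty)u(+\infty)+v(-\infty)u(-\infty),\qquad
v\in\CN',\ u\in\CN.
\end{equation}
We shall see that $\dim\CN=\dim\CN'=:\nu$. In the generic case $\nu=0$ the form
counts as nondegenerate.

\begin{theorem}\label{th:2.2}
Let $\bQ\in L^1_1$.
\begin{itemize}
\item[\rm(i)] If \eqref{2.8} is nondegenerate, then $T_{r,l}$ and $R_{r,l}$ are
locally in $\CW$ at $k=0$, and $T_r$ is continuous near $0$ in $\C^+\cup\R$. For
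bases with $\langle v_i,u_j\rangle=\delta_{ij}$ we have
\begin{equation}\label{2.9}
T_r(0)=2\sum_{j=1}^\nu u_j(-\infty)v_j(+\infty),\quad
R_r(0)=2\sum_{j=1}^\nu u_j(+\infty)v_j(+\infty)-I.
\end{equation}
If in addition there are no spectral singularities, then $T_{r,l}-I$ and $R_{r,l}$
belong to $\CW_0$.
\item[\rm(ii)] If \eqref{2.8} is degenerate, then the norms of all four
coefficients tend to infinity as $k\to0$ through the real points where they are
defined.
\end{itemize}
\end{theorem}

\begin{proof}
The form is invariant under reflection, so it suffices to consider $T_r$ and
$R_r$. Put $f(x,k)=F_r(x,k)F_r(a,k)^{-1}$ and $g(x,k)=G_l(b,k)^{-1}G_l(x,k)$. Let
$Y(k)$ map the Cauchy data of solutions of \eqref{1.1} at $a$ to those at $b$. It
is entire in $k^2$, and $(-M_l\ \ I)Y=(-g'(a,k)\ \ g(a,k))$ because Wronskians are
constant. Proposition \ref{th:2.1} gives
$$W(k):=[g,f]=\mat{-M_l(k)&I}Y(k)\mat{I\\M_r(k)}=W(0)-ik\,\Theta(k).$$
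Here $\Theta$ is continuous in $\C^+\cup\R$ and locally in $\CW$ at $0$, and
\begin{gather}
\Theta(0)=\mu_l(0)f(b,0)+g(a,0)\mu_r(0),\label{2.10}\\
2A(k)=G_l(b,k)\,X(k)\,F_r(a,k),\qquad X(k)=\Theta(k)-\frac{W(0)}{ik}.\label{2.11}
\end{gather}

Let $u\in\CN$. Its Wronskians with $G_r(\cdot,0)$ and $G_l(\cdot,0)$ vanish, so
that $u'(a)=M_r(0)u(a)$ and $u'(b)=M_l(0)u(b)$. This means that
$$u=F_r(\cdot,0)u(-\infty)=F_l(\cdot,0)u(+\infty),\qquad W(0)u(a)=0.$$
Conversely, if $W(0)c=0$, then $u=f(\cdot,0)c$ has both of these representations
and is bounded. Thus $u\mapsto u(a)$ maps $\CN$ bijectively onto the kernel of
$W(0)$. Likewise $v\mapsto v(b)$ maps $\CN'$ bijectively onto the left kernel, and
$v=v(b)g(\cdot,0)$. In particular the dimensions agree. By \eqref{2.10} and
Proposition \ref{th:2.1},
\begin{equation}\label{2.12}
v(b)\Theta(0)u(a)=v(b)\mu_l(0)u(b)+v(a)\mu_r(0)u(a)=\langle v,u\rangle.
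\end{equation}

Choose nonsingular $P_1,P_2$ with $P_1W(0)P_2=(-I_{n-\nu})\oplus0$, and let
$\Theta_{ij}$ be the blocks of $P_1\Theta P_2$. By \eqref{2.12}, $\Theta_{22}(0)$
is a matrix of the form \eqref{2.8}. We have
$$P_1XP_2=\mat{(ik)^{-1}I&0\\0&I}Z,\qquad
Z=\mat{I+ik\Theta_{11}&ik\Theta_{12}\\\Theta_{21}&\Theta_{22}}.$$

In case (i) the matrix $Z(0)$ is nonsingular. Hence
$X^{-1}=P_2Z^{-1}(ikI\oplus I)P_1$ is locally in $\CW$ at $0$ and continuous near
$0$ in $\C^+\cup\R$. Its value at $0$ is
$$P_2\big(0\oplus\Theta_{22}(0)^{-1}\big)P_1=\sum_ju_j(a)v_j(b).$$
The local assertions and \eqref{2.9} now follow from \eqref{2.11} and from
\eqref{2.7} at $x=b$. By \eqref{2.6}, $A$ and $B$ are locally in $\CW$ at all other
points, so Wiener's theorems give the global assertion.

In case (ii) take $c\ne0$ with $\Theta_{22}(0)c=0$. Then
$P_1XP_2\smat{-ik\Theta_{12}(0)c\\c}\to0$ as $k\to0$, whence $|T_r(k)|\to\infty$.
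Equation \eqref{2.7} at $x=a$ gives $|T_r|\le C(1+|R_r|)$ near $0$, so that
$|R_r(k)|\to\infty$ as well.
\end{proof}

For $\bs$-hermitian potentials $\CN'=\{u^\dagger\bs:u\in\CN\}$, and \eqref{2.8}
becomes a hermitian form on $\CN$ which need not be definite. Case (ii) does occur.
Let $N=\smat{1&1\\-1&-1}$ and $\bQ=q(x)N$, where $q\in C_c^\infty(\R)$ is real and
$\int q\ne0$. This potential is $\bs$-hermitian. Since $N^2=0$,
$$A(k)=I-\frac{N}{2ik}\int_\R dy\,q(y),\qquad
T_r(k)=I+\frac{N}{2ik}\int_\R dy\,q(y).$$
Thus $\det A\equiv1$ and there are no spectral singularities, yet $T_r$ is
unbounded. For absorbing or amplifying media this cannot happen.

\begin{corollary}
If $i(\bQ-\bQ^\dagger)$ is semidefinite with the same sign for almost all $x$, then
case {\rm(i)} holds.
\end{corollary}

\begin{proof}
For $0\ne u\in\CN$ the integral $\int u^\dagger\bQ u=-\int|u'|^2$ is real. Hence
$(\bQ-\bQ^\dagger)u=0$ almost everywhere. So $u^\dagger\in\CN'$, and
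$\langle u^\dagger,u\rangle>0$.
\end{proof}

\section{Inverse scattering problem}\label{sec:3}

In this section we define and characterize the scattering data of an arbitrary
Faddeev class potential. Since $R_r$ need not have a Fourier transform, we let the
Marchenko equation
\begin{equation}\label{3.1}
K(x,y)+\zO(x+y)+\int_x^\infty dz\,K(x,z)\zO(z+y)=0,\qquad y\ge x,
\end{equation}
define its own kernel.

\subsection{Marchenko kernels}

We call an $n\times n$ matrix function $\zO$ \emph{admissible} on $[2a,\infty)$ if
\begin{itemize}
\item it is absolutely continuous, vanishes at $+\infty$, and
$(1+|w|)\zO'(w)$ is integrable;
\item for each $x\ge a$ the equation $f(y)+\int_x^\infty dz\,f(z)\zO(z+y)=0$ has no
nonzero row solution in $L^1(x,\infty)$.
\end{itemize}
The second condition is automatic if $\zO^\dagger=-\zO$. Indeed, a solution $f$ is
bounded, hence in $L^2$, where the integral operator is skew-adjoint. We call $\zO$
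admissible on $(-\infty,0]$ if $\zO(-w)$ is admissible on $[0,\infty)$. The
following proposition is proved in Appendix~\ref{sec:A}.

\begin{proposition}\label{th:3.1}
Let $a\in\R$.
\begin{itemize}
\item[\rm(i)] Equation \eqref{3.1} for $x\ge a$, with $K$ as in \eqref{2.1}, sets up
a bijection between the Faddeev class potentials on $[a,\infty)$ and the admissible
kernels on $[2a,\infty)$. The inverse map is $\bQ(x)=-2\frac d{dx}K(x,x)$.
\item[\rm(ii)] The potential is $\bs$-hermitian iff its kernel is.
\item[\rm(iii)] Put $\rho^a(k)=\int_{2a}^\infty dw\,e^{-ikw}\zO(w)$ and
$F^a(x,k)=F_l(x,-k)+F_l(x,k)\rho^a(k)$. Then $e^{ikx}F^a(x,k)-I$ belongs to
$\CW_0^+$, with norm bounded uniformly in $x\ge a$.
\end{itemize}
\end{proposition}

The kernels for different $a$ are restrictions of one another. Thus every
$\bQ\in L^1_1$ has a kernel $\zO_r$ on all of $\R$. We define $\zO_l$ by requiring
that $\zO_l(-w)$ be the kernel of $\bQ(-x)$.

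\subsection{Characterization of the scattering data}

By the \emph{scattering data} of $\bQ$ we mean $A$ and $B$ on $\R\setminus\{0\}$,
together with $\zO_r$ on $[0,\infty)$ and $\zO_l$ on $(-\infty,0]$. Given any such
quadruple, we form the matrix $\bA$ as in \eqref{2.5} and put
\begin{gather}
\rho_r(k)=\int_0^\infty dw\,e^{-ikw}\zO_r(w),\qquad
\rho_l(k)=\int_{-\infty}^0dw\,e^{ikw}\zO_l(w),\nonumber\\
\bA_+=\mat{I&0\\-\rho_r&I}\bA\mat{I&\rho_l\\0&I}.\label{3.2}
\end{gather}
Let $\CH$ be the algebra of functions on $\R\setminus\{0\}$ which extend
continuously to $(\C^+\cup\R)\setminus\{0\}$, analytically in $\C^+$, with a bound
$C(|k|^p+|k|^{-p})$ for some $p$.

\begin{theorem}\label{th:3.2}
A quadruple $(A,B,\zO_r,\zO_l)$ is the scattering data of a potential
$\bQ\in L^1_1$ iff the following conditions hold:
\begin{itemize}
\item[\rm(a)] $\zO_r$ and $\zO_l$ are admissible on their half-lines.
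\item[\rm(b)] $A$ and $B$ are continuous on $\R\setminus\{0\}$. As $k\to\pm\infty$
we have $A\to I$ and $kB\to0$. As $k\to0$ we have $kA=O(1)$ and $k(A+B)\to0$.
\item[\rm(c)] $\bA_+\in\CH$.
\end{itemize}
The potential is unique and is recovered from the two Marchenko equations. It is
$\bs$-hermitian iff both kernels are.
\end{theorem}

\begin{proof}
Let $\bQ\in L^1_1$. Conditions (a) and (b) follow from Proposition \ref{th:3.1} and
\eqref{2.6}. We claim that
\begin{equation}\label{3.3}
\bF_l^+=\bF_l(0,k)\mat{I&0\\\rho_r&I},\qquad
\bF_r^+=\bF_r(0,k)\mat{I&\rho_l\\0&I}
\end{equation}
and their inverses belong to $\CH$. The block columns of $\bF_l^+$ are the Cauchy
data at $x=0$ of $F^0$ and $F_l$. In view of Proposition \ref{th:3.1}(iii), only the
derivative of $F^0$ needs attention. For real $k$ and $h>0$, Taylor's formula gives
$$h\,\partial_xF^0(0,k)=F^0(h,k)-F^0(0,k)
-\int_0^hdz\,(h-z)(\bQ(z)-k^2)F^0(z,k).$$
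This provides an analytic extension of $\partial_xF^0(0,k)$, necessarily independent
of $h$. Choosing $h=1/(1+|k|)$ bounds it by $C(1+|k|)$. Hence $\bF_l^+\in\CH$, and
its inverse is in $\CH$ because the determinant is $(2ik)^n$. The same holds for
$\bF_r^+$ by reflection. Since $\bA_+=(\bF_l^+)^{-1}\bF_r^+$, we obtain (c).

Conversely, assume (a)--(c). By Proposition \ref{th:3.1}, applied on both
half-lines, there is exactly one $\bQ\in L^1_1$ having the given kernels. The
assertion on symmetry follows from the same proposition. Let $\bF_l,\bF_r$ belong to
this potential and put
$$\bE(k)=\bF_l(0,k)\bA(k)\bF_r(0,k)^{-1}=\bF_l^+\bA_+(\bF_r^+)^{-1}.$$
We must prove that $\bE=I$.

By (c) and the claim about \eqref{3.3}, $\bE\in\CH$. With $\Sigma=\smat{0&I\\I&0}$ we
have $\bF_{l,r}(-k)=\bF_{l,r}(k)\Sigma$ and $\bA(-k)=\Sigma\bA(k)\Sigma$. So $\bE$
is even on $\R\setminus\{0\}$. Its even extension is analytic in
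$\C\setminus\{0\}$ with power bounds, and is therefore a Laurent polynomial in
$k^2$.

Let $k\to0$ along $\R$. By (b), $k\bA$ is bounded and $(I\ \ I)\,k\bA\to0$. Since
$$\bF_l(0,k)\to\mat{F_l(0,0)\\F_l'(0,0)}\mat{I&I},$$
we get $\bF_l\,k\bA\to0$. By \eqref{2.4}, $k\bF_r^{-1}$ is bounded. Hence
$k^2\bE\to0$, and $\bE$ is a polynomial in $k^2$.

Next let $k\to\pm\infty$. Then $\bA\to I$, while $\bF_l(0,k)$ and $\bF_r(0,k)$ both
have the form $(I\oplus ikI)\big[\smat{I&I\\-I&I}+o(1)\big]$. Thus the blocks of
$\bE$ satisfy $E_{11},E_{22}\to I$, $kE_{12}\to0$, and $E_{21}/k\to0$. It follows
that $\bE=\smat{I&0\\c&I}$ with a constant matrix $c$.

Finally, let $B_{\bQ}$ be the coefficient $B$ of the potential $\bQ$. The lower left
block of $\bA=\bF_l^{-1}\bE\bF_r$ gives, by \eqref{2.4},
$$2ik\,[B(k)-B_{\bQ}(k)]=G_l(0,-k)\,c\,F_r(0,k).$$
As $k\to\infty$ the left side tends to zero and the right side tends to $c$. So
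$c=0$.
\end{proof}

No unitarity-type identity for $\bA$ is assumed in Theorem \ref{th:3.2}; all such
identities are consequences. The solvability requirement in (a) is not explicit, but
it cannot be omitted. The scalar data $A=(k-i)/(k+i)$, $B=0$, $\zO_r=-2e^{-w}$,
$\zO_l=-2e^w$ satisfy all other requirements, and violate this one at $x=0$.

\subsection{Reflection coefficients and norming constants}

Let us compare our data with the traditional ones. We call $\bQ$ \emph{regular} if
it has no spectral singularities and \eqref{2.8} is nondegenerate. A \emph{triplet}
$(\sA,\sB,\sC)$ consists of matrices of sizes $p\times p$, $p\times n$, and
$n\times p$, where the eigenvalues of $\sA$ have positive real parts. It is
\emph{minimal} if the columns of all $\sA^j\sB$ span $\C^p$ and
$\bigcap_j\ker\sC\sA^j=\{0\}$. Every matrix exponential polynomial decaying at
$+\infty$ equals $\sC e^{-w\sA}\sB$ for a minimal triplet, which is unique up to
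similarity \cite{BGK}.

\begin{theorem}\label{th:3.3}
For every $\bQ\in L^1_1$ the function $R_r-\rho_r$ extends meromorphically to
$\C^+$, and in the sense of distributions
\begin{equation}\label{3.4}
\zO_r(w)=\frac1{2\pi}\int_{\R+i\kappa}dk\,e^{ikw}(R_r-\rho_r)(k),\qquad w<0,
\end{equation}
for all large $\kappa$. Hence $R_r$ and $\rho_r$ determine $\bQ$. If $\bQ$ is
regular, then it has finitely many eigenvalues, and for a minimal triplet
\begin{equation}\label{3.5}
\zO_r(w)=\hat R_r(w)+\sC e^{-w\sA}\sB,\qquad w\in\R,
\end{equation}
where $R_r(k)=\int_\R dw\,e^{-ikw}\hat R_r(w)$ and $\hat R_r\in L^1(\R)$.
\end{theorem}

\begin{proof}
The lower left block of $\bA_+$ is $(R_r-\rho_r)A$, which gives the extension. For
$a\le0$ we have
$$R_r-\rho^a=R_r-\rho_r-\int_{2a}^0dw\,e^{-ikw}\zO_r(w).$$
By \eqref{2.7} and analytic continuation,
\begin{equation}\label{3.6}
F_l(x,k)(R_r-\rho^a)=F_r(x,k)T_r-F^a(x,k),\qquad x\ge a.
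\end{equation}
Taking $x=a$, we see that $\psi_a=e^{2ika}(R_r-\rho^a)$ tends to zero as
$k\to\infty$ in $\C^+\cup\R$. Let the line $\R+i\kappa$ lie above all zeros of
$\det A$. By the Paley--Wiener theorem, the inverse transform of $R_r-\rho^a$ along
this line vanishes for $w>2a$. This proves \eqref{3.4} on $(2a,0)$ for every $a<0$.

Now let $\bQ$ be regular. By \eqref{2.6} and Theorem \ref{th:2.2}, the zeros of
$\det A$ cannot accumulate on $\R\cup\{\infty\}$, so they are finite in number.
Equation \eqref{3.6} for large $x$ shows that $\psi_a$ is continuous in $\C^+\cup\R$
apart from these poles. Also $\psi_a\in\CW_0$ on $\R$. After its principal parts are
subtracted, it therefore lies in $\CW_0^+$. Thus $\zO_r-\hat R_r$ is a decaying
exponential polynomial on $(2a,\infty)$. These functions agree for different $a$,
which gives \eqref{3.5}.
\end{proof}

The Marchenko equations of \cite{DM} are therefore valid for every regular
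potential, with poles of any order. For kernels of the form \eqref{3.5}, condition
(c) also takes a familiar shape. Let $N_r,N_l$ be the rational functions contributed
by the triplets to $\rho_r,\rho_l$. Since
$$\bA_+=\mat{I&0\\R_r-\rho_r&I}\mat{A&0\\0&T_l}\mat{I&\rho_l-R_l\\0&I}$$
and $R_{r,l}-\rho_{r,l}+N_{r,l}\in\CW_0^+$, condition (c) says that
$$A,\quad N_rA,\quad AN_l,\quad T_l-N_rAN_l\ \in\ \CH.$$
For $n=1$ and a simple zero $k_s$ of $A$, this is the classical relation
$c_rc_l=-A'(k_s)^{-2}$ between the two norming constants.

\section{AKNS vs.\ matrix Schr\"odinger potentials}\label{sec:4}

In this section we determine which scattering data come from the AKNS system. Under
the hypotheses of \cite{DM}, Miura transforms have block off-diagonal kernels. We
remove those hypotheses and prove the converse.

\begin{theorem}\label{th:4.1}
Let $\bQ\in L^1_1$ and define $\CQ$ as in \eqref{1.4}. Then $\bQ=\CQ^2+\CQ_x$ iff
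$\zO_r(w)$ anticommutes with $\bs$ for all $w\in\R$. If this holds and $\bQ$ is
$\bs$-hermitian, then $\CQ^\dagger=-\CQ$, $\CQ\in L^2(\R)$, and $\CQ(\pm\infty)=0$.
\end{theorem}

\begin{proof}
Write $X^\sharp=\bs X\bs$ and $\zO=\zO_r$. By \eqref{2.2},
$\CQ=K^\sharp(x,x)-K(x,x)$. The functions $K_x$ and $K_y$ are integrable in $y$ (see
Appendix~\ref{sec:A}). For real $k$, integration by parts in \eqref{2.1} gives
$$\Phi:=F_l'-\CQ F_l-ikF_l^\sharp=\int_x^\infty dy\,e^{iky}Z(x,y),\qquad
Z=K_x+K_y^\sharp-\CQ K.$$
Differentiating and using $\CQ^\sharp=-\CQ$, we get
$$\Phi'+\CQ\Phi+ik\Phi^\sharp=(\bQ-\CQ^2-\CQ_x)F_l.$$
If $Z=0$, then \eqref{1.3} follows by letting $k\to\infty$. If \eqref{1.3} holds, then
$\Phi=0$ by Gronwall's inequality for the Hilbert--Schmidt norm. Here we use that
$\Phi\mapsto ik\Phi^\sharp$ is skew-adjoint, that $\CQ$ is integrable near $+\infty$,
and that $\Phi\to0$ there. So \eqref{1.3} is equivalent to $Z=0$.

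Put $(\CM f)(y)=f(y)+\int_x^\infty dz\,f(z)\zO(z+y)$ and $D=(\zO+\zO^\sharp)'$. We
differentiate \eqref{3.1} in $x$. We also differentiate its conjugate by $\bs$ in $y$
and integrate by parts. This gives
\begin{align*}
\CM K_x&=-\zO'(x+y)+K(x,x)\zO(x+y),\\
\CM K_y^\sharp&=-\zO'(x+y)^\sharp-K^\sharp(x,x)\zO(x+y)
-\int_x^\infty dz\,K^\sharp(x,z)D(z+y).
\end{align*}
Since $\CM(\CQ K)=-\CQ\,\zO(x+y)$, we obtain
$$\CM Z=-D(x+y)-\int_x^\infty dz\,K^\sharp(x,z)D(z+y).$$
If $D=0$, then $Z=0$ by admissibility. If $Z=0$, then $D$ is continuous and bounded
on right half-lines. Setting $y=x$ then gives a homogeneous Volterra equation, and
$D=0$ by \eqref{2.1}. As $\zO(+\infty)=0$, the equivalence is proved.

In the $\bs$-hermitian case $\CQ^\dagger=-\CQ$ by its definition. Then
$\CQ^\dagger\CQ=-\CQ^2$ and $\CQ_x$ are integrable, which gives the last assertions.
\end{proof}

By \eqref{3.5}, a regular potential without eigenvalues is determined by $R_r$. When
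\eqref{2.8} is degenerate this can fail, so the kernels cannot be dropped from the
data.

\begin{theorem}\label{th:4.2}
For $m_1=m_2=1$ there is a family of distinct $\bs$-hermitian potentials
$\bQ_\phi\in L^1_1$, indexed by $\phi\in C_c^\infty(0,1)$, which have no eigenvalues,
no spectral singularities, and the same transition matrix. All of them are Miura
transforms.
\end{theorem}

The proof, in Appendix~\ref{sec:B}, is an application of Theorem \ref{th:3.2}. It
uses an inner factor of $A$, a mechanism known to obstruct uniqueness for the discrete
$SU(2)$ nonlinear Fourier transform \cite{Ts}.

\section{Multisoliton solutions}\label{sec:5}

In this section we show that the matrix triplet method \cite{ADM,DM} misses no
reflectionless potential, and we treat the initial-value problem for \eqref{1.4}.
For a triplet let
$$\sP=\int_0^\infty dz\,e^{-z\sA}\sB\sC e^{-z\sA},\qquad\Pi(x)=e^{2x\sA}+\sP,$$
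so that $\sA\sP+\sP\sA=\sB\sC$.

\begin{theorem}\label{th:5.1}
The nonzero potentials $\bQ\in L^1_1$ with $B\equiv0$ are precisely the functions
\begin{equation}\label{5.1}
\bQ(x)=-4\sC\,\Pi(x)^{-1}\sA e^{2x\sA}\,\Pi(x)^{-1}\sB,
\end{equation}
where the triplet is minimal, $\det\sP\ne0$, and $\det\Pi(x)\ne0$ for all $x\in\R$.
The triplet is unique up to similarity.
\end{theorem}

\begin{proof}
For $\zO=\sC e^{-w\sA}\sB$, the solutions of the homogeneous Marchenko equation are
$f(y)=c\,e^{-y\sA}\sB$, where the row $c=-\int_x^\infty dz\,f(z)\sC e^{-z\sA}$
satisfies $c\,e^{-x\sA}\Pi(x)=0$. So $\zO$ is admissible on all half-lines iff
$\det\Pi$ has no real zeros. In that case
$K(x,y)=-\sC\,\Pi(x)^{-1}e^{-(y-x)\sA}\sB$. This gives \eqref{5.1} and
\begin{equation}\label{5.2}
m_l(x,k)=I-\sC\,\Pi(x)^{-1}(\sA-ik)^{-1}\sB.
\end{equation}

Let $\bQ\in L^1_1$ and $B\equiv0$. Then $\det A(k)\det A(-k)=\det\bA=1$, so there are
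no spectral singularities. As $R_r=0$, Theorem \ref{th:2.2} shows that $\bQ$ is
regular. By \eqref{3.5} its kernel is given by a minimal triplet, unique up to
similarity. It remains to show that $\det\sP\ne0$.

For $0\ne k\in\R$ the function \eqref{5.2} is bounded as $x\to-\infty$. By minimality
the columns of the matrices $(\sA-ik)^{-1}\sB$ span $\C^p$, so $\sC\,\Pi(x)^{-1}$ is
bounded too. If $\sP v=0$, then $\sC v=\sC\,\Pi(x)^{-1}e^{2x\sA}v\to0$. Hence
$\sC v=0$ and $\sP\sA v=\sB\sC v-\sA\sP v=0$. Thus $\ker\sP$ is $\sA$-invariant and
contained in $\ker\sC$, and by minimality it is trivial.

Conversely, if $\det\sP\ne0$, then \eqref{5.1} decays exponentially at both ends and
\eqref{5.2} has a limit as $x\to-\infty$. So $F_l$ contains no term in $e^{-ikx}$
there. Hence $\bA^{-1}$ is block diagonal and $B\equiv0$.
\end{proof}

By a \emph{solution} of \eqref{1.4} on a time interval $J$ we mean a distributional
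solution $\bQ=U+\CQ_x$, where $U\in C(J;L^2)$ is block diagonal and
$\CQ\in C(J;H^1)$ is block off-diagonal. We do not assume \eqref{1.3}.

\begin{theorem}\label{th:5.2}
The $\bs$-hermitian solutions of \eqref{1.4} are precisely the Miura transforms of
the solutions $\CQ\in C(J;H^1)$ of \eqref{1.2}. A $\bs$-hermitian
$\bQ_0\in L^1_1\cap L^2$ is the initial value of such a solution iff its kernel
$\zO_r$ anticommutes with $\bs$. The solution is then unique and global. If $\bQ_0$
is also reflectionless, it is one of the multisoliton solutions
{\rm\cite[Eq.~(7.9a)]{DM}}.
\end{theorem}

\begin{proof}
The diagonal and off-diagonal parts of \eqref{1.4} are
\begin{equation}\label{5.3}
i\bs U_t+U_{xx}-2(\CQ\CQ_x)_x=0,\qquad(i\bs\CQ_t+\CQ_{xx}-2\CQ U)_x=0.
\end{equation}
The symmetry means that $U^\dagger=U$ and $\CQ^\dagger=-\CQ$. Adding the first
equation to its adjoint gives $(U-\CQ^2)_{xx}=0$. Since $U-\CQ^2\in C(J;L^2)$, we get
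$U=\CQ^2$. The bracket in the second equation is a distribution in $t$ with values in
$H^{-1}$ which does not depend on $x$. So it vanishes, and this is \eqref{1.2}.
Conversely, \eqref{1.2} gives $i\bs(\CQ^2)_t=(\CQ\CQ_x-\CQ_x\CQ)_x$, and hence
\eqref{5.3} with $U=\CQ^2$.

Equation \eqref{1.2} is globally well posed in $H^1$ by the standard argument
\cite{Ca}: local solutions are obtained by contraction in the algebra $H^1$, and
conservation of mass and energy with the Gagliardo--Nirenberg inequality bounds the
norm. Together with Theorem \ref{th:4.1}, this proves the assertions on the
initial-value problem.

If $\bQ_0$ is reflectionless, write the lower left block of $\zO_r$ in minimal form as
$\mathcal Ce^{-w\mathcal A}\mathcal B$. As in \cite[Sec.~7]{DM}, put
$$\sA=\mathcal A^\dagger\oplus\mathcal A,\qquad
\sB=\mat{0&-\mathcal C^\dagger\\\mathcal B&0},\qquad
\sC=\mathcal B^\dagger\oplus\mathcal C,\qquad\tilde\sigma_3=I\oplus(-I).$$
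This is a minimal triplet for $\zO_r$, so $\det\sP\ne0$ by Theorem \ref{th:5.1}. For
each $t$ the kernel $\sC e^{-w\sA}e^{4it\tilde\sigma_3\sA^2}\sB$ is off-diagonal and
skew-hermitian, hence admissible and $\bs$-hermitian. Its potential is the function
\cite[Eq.~(7.9a)]{DM}, which solves \eqref{1.4} by \cite[Theorem C.1]{DM}. It is
smooth, and since $\det\sP\ne0$ it decays exponentially in $x$, locally uniformly in
$t$. By uniqueness it is the solution with initial value $\bQ_0$.
\end{proof}

\appendix

\section{Marchenko equations on a half-line}\label{sec:A}

In this appendix we prove Proposition \ref{th:3.1}. The estimates follow the
selfadjoint theory \cite{AM,Ma}; we give them to show that no spectral information is
needed. By translation we may take $a=0$.

\emph{Construction of the kernel.} For $y=x$, Eq.~\eqref{3.1} is the Volterra equation
\begin{equation}\label{A.1}
\zO(2x)=-H(x,0)-2\int_x^\infty d\xi\,H(\xi,\xi-x)\zO(2\xi).
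\end{equation}
Since $|H(\xi,\eta)|\le C\gamma(\xi)$ and $\gamma\in L^1(\R^+)$, it has a unique bounded
solution, and $|\zO(2x)|\le C\gamma(x)$. By \eqref{2.2},
$|H_\eta(\xi,\xi-x)|\le C\gamma(x)\gamma(\xi)$. Differentiating \eqref{A.1} we find
$|4\zO'(2x)-\bQ(x)|\le C\gamma(x)^2$. As $(1+x)\gamma(x)$ is bounded, $(1+w)\zO'(w)$ is
integrable.

\emph{The Marchenko equation.} Extend $K$ by zero for $y<x$ and $\zO$ by zero for
$w<0$. Let $E(x,y)$ denote the left side of \eqref{3.1}, now for $x\ge0$ and all
$y\in\R$. Then $E(x,\cdot)$ is bounded in $L^1(\R)$,
$|E(x,y)|\le C\gamma(\frac{x+y}2)$ for $y\ge0$, and
\begin{equation}\label{A.2}
F^0(x,k)=e^{-ikx}I+\int_\R dy\,e^{-iky}E(x,y),\qquad k\in\R.
\end{equation}
The function $F^0$ solves \eqref{1.1}. Hence $E_{xx}-E_{yy}=\bQ(x)E$ in the sense of
distributions for $y>x>0$. On $y\ge x\ge0$ the function $E$ is continuous. It vanishes
for $y=x$ by \eqref{A.1} and tends to zero as $x+y\to\infty$. Integrating over
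rectangles in $(\xi,\eta)$, we see that $E$ is a bounded solution of the homogeneous
version of \eqref{2.2}. So $E=0$ for $y\ge x$. This proves \eqref{3.1} and, by
\eqref{A.2}, part (iii).

\emph{Admissibility.} Let $f\in L^1(x,\infty)$ solve the homogeneous equation. By
\eqref{2.1} and Gronwall's inequality, the Volterra equation
$f(y)=g(y)+\int_x^ydz\,g(z)K(z,y)$ has a solution $g\in L^1(x,\infty)$. Substitution
gives
$$0=g(y)+\int_x^\infty dz\,g(z)E(z,y)=g(y)+\int_y^\infty dz\,g(z)E(z,y).$$
Since $|E(z,y)|\le C\gamma(z/2)$, Gronwall's inequality yields $g=0$. Hence $f=0$. Thus
$\zO$ is admissible, and it determines $K$ and $\bQ$.

\emph{Construction of the potential.} Let $\zO$ be any admissible kernel and put
$\tau(w)=\int_w^\infty|\zO'|$. For $L(x,s)=K(x,x+s)$, Eq.~\eqref{3.1} reads
$$(1+\Gamma_x)L=-\zO(2x+\cdot),\qquad
(\Gamma_xf)(s)=\int_0^\infty dt\,f(t)\zO(2x+t+s).$$
The operators $\Gamma_x$ are compact on $L^1(\R^+)$ and tend to zero as $x\to\infty$.
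They are continuously differentiable in norm, with $\|\Gamma_x'\|\le2\tau(2x)$. By the
Fredholm alternative, $(1+\Gamma_x)^{-1}$ exists and is bounded uniformly in $x\ge0$.
Hence $L_s(x,\cdot)\in L^1$ and
\begin{equation}\label{A.3}
\|L(x,\cdot)\|_1\le C,\qquad\|L(x,\cdot)\|_\infty+\|L_x(x,\cdot)\|_1\le C\tau(2x).
\end{equation}
Differentiating the equation at $s=0$, we find for $\bQ=-2\frac d{dx}L(x,0)$ that
\begin{equation}\label{A.4}
\bQ(x)=4\zO'(2x)+\int_0^\infty dt\,\big[2L_x(x,t)\zO(2x+t)+4L(x,t)\zO'(2x+t)\big].
\end{equation}
The integral is $O(\tau(2x)^2)$, so $\bQ$ is of Faddeev class.

We must show that $K$ satisfies \eqref{2.2} for this $\bQ$. First let $\zO$ be smooth
with compact support. Applying $\partial_x^2-\partial_y^2$ to \eqref{3.1} and
integrating by parts twice, we see that $K_{xx}-K_{yy}-\bQ K$ solves the homogeneous
equation. It therefore vanishes, and integration gives \eqref{2.2}.

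In general choose such kernels $\zO_j$ with
$\varepsilon_j=\int_0^\infty dw\,(1+w)|\zO_j'-\zO'|\to0$, and put
$\tau_j(w)=\int_w^\infty|\zO_j'-\zO'|$. The operators $\Gamma_x$ change by at most
$\varepsilon_j$, so $\zO_j$ is admissible for large $j$. Subtracting the equations gives
$\|L_j-L\|_1\le C\varepsilon_j$ and
$$\|L_j-L\|_\infty+\|\partial_x(L_j-L)\|_1\le C[\tau_j(2x)+\varepsilon_j\tau(2x)].$$
Thus $K_j\to K$ uniformly, and $\bQ_j\to\bQ$ in $L^1_1$ by \eqref{A.3} and \eqref{A.4}.
Equation \eqref{2.2} passes to the limit. By uniqueness in \eqref{A.1}, the kernel of
$\bQ$ is $\zO$. This proves (i).

\emph{Adjoint symmetry.} Let $\zO$ be admissible. A column $g\in L^1(x,\infty)$ with
$g(y)+\int_x^\infty dz\,\zO(y+z)g(z)=0$ is bounded and annihilates the range of the
Marchenko operator, so $g=0$. Hence $\zO^T$ is admissible. Let $\tilde K$ solve
$$\tilde K(y)+\zO(x+y)+\int_x^\infty dz\,\zO(y+z)\tilde K(z)=0.$$
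Multiply this equation on the left by $K(x,y)$, multiply \eqref{3.1} on the right by
$\tilde K(y)$, integrate both in $y$, and subtract. We get
$$\int_x^\infty dy\,K(x,y)\zO(x+y)=\int_x^\infty dy\,\zO(x+y)\tilde K(y),$$
that is, $\tilde K(x)=K(x,x)$. Thus $\zO^T$ is the kernel of $\bQ^T$. The bijection
plainly commutes with complex conjugation and with conjugation by $\bs$. So
$\bs\zO^\dagger\bs$ is the kernel of $\bs\bQ^\dagger\bs$, which proves (ii).\qed

\section{Potentials with equal scattering matrices}\label{sec:B}

In this appendix we prove Theorem \ref{th:4.2}. Let $\CS$ be the algebra of smooth
functions on the circle $\R\cup\{\infty\}$. Fourier series give
$\CS=\CS^+\oplus\CS_0^-$, where the elements of $\CS^+$ extend boundedly and
analytically to $\C^+$, while those of $\CS_0^-$ do so to $\C^-$ and vanish at infinity.
The latter have the form $\int_0^\infty dw\,e^{-ikw}\omega(w)$, where $\omega$ and its
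derivatives decrease rapidly on $[0,\infty)$.

Put $z=i/k$, so that $\operatorname{Re}z\ge0$ in $\C^+\cup\R$. The functions
$p_0=\exp(1-z-\sqrt{1+z})$ and $q_0=(k+i)^{-2}$ belong to $\CS^+$. Let $d$ be the outer
function with $|d|^2=|p_0|^2+|q_0|^2$ on $\R$ and $d(\infty)=1$. This modulus is smooth
and positive, so $d^{\pm1}\in\CS^+$. Set
$$p=\frac{p_0}d,\qquad q=\frac{q_0}d,\qquad
\delta=z\int_0^1ds\,\phi(s)e^{sz},\qquad r=q-\delta p.$$
Repeated integration by parts shows that $\delta\in\CS_0^-$ and
$\delta e^{-z}\in\CS^+$. Since $pe^z\in\CS^+$, we get $r\in\CS^+$.

The only zero of $p$ in the closed upper half-plane is $k=0$, where $r=q\ne0$. Hence
$p_1p+r_1r=1$ for some $p_1,r_1\in\CS^+$. (Solve this equation in the disc algebra,
approximate the solutions by rational functions, and divide.) Because
$|p|^2+|q|^2=1$ on $\R$, the vectors $\smat{-\bar q\\\bar p+\delta\bar q}$ and
$\smat{-r_1\\p_1}$ both complete $\smat{p\\r}$ to a matrix of determinant one. Their
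difference is therefore $\ell\smat{p\\r}$ with $\ell\in\CS$. Let $-\lambda$ be the
component of $\ell$ in $\CS_0^-$. Then
\begin{equation}\label{B.1}
p\lambda-\bar q\in\CS^+,\qquad r\lambda+\bar p+\delta\bar q\in\CS^+.
\end{equation}

Write $f^\star(k)=\overline{f(-\bar k)}$ and define
$$A=\mat{p&0\\0&p^\star},\quad B=\mat{0&-q^\star\\q&0},\quad
\rho_r=\mat{0&-\delta^\star\\\delta&0},\quad
\rho_l=\mat{0&\lambda\\-\lambda^\star&0}.$$
The corresponding kernels are off-diagonal and skew-hermitian, so they are admissible
and $\bs$-hermitian. Condition (b) of Theorem \ref{th:3.2} is clear. Up to signs, the
nonzero entries of \eqref{3.2} are $p$, $r$, the two functions \eqref{B.1}, and their
images under $\star$. So (c) holds too.

We obtain $\bs$-hermitian potentials $\bQ_\phi\in L^1_1$. They are distinct because
$\delta$ determines $\phi$. The coefficients $A$ and $B$ do not depend on $\phi$, and
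$\det A=pp^\star$ has no zeros in $(\C^+\cup\R)\setminus\{0\}$. Finally, $\zO_r$ is
off-diagonal on all of $\R$ by \eqref{3.4}, so $\bQ_\phi$ is a Miura transform by
Theorem \ref{th:4.1}.\qed

\end{document}
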